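\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\cB}{{\mathcal B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Nearly orthogonal vectors]{Bounds on nearly orthogonal vectors with a forbidden subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the number of unit vectors in $\reals^d$ whose non-orthogonal
pairs form a graph with no copy of a given graph $H$. A bound linear in $d$ was
known when $H$ is a tree with one added vertex. We obtain the following results:
\begin{itemize}
 \item for $H=K_{3,s}$ the maximum is at least $(s+2)d$ and less than $(s+3)d$;
 \item the maximum is linear for even wheels, for the cube, and for every graph
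 with no $K_4$ minor;
 \item for $H=K_4$ the maximum is at least $d^{7/6}/4$.
\end{itemize}
It follows that if $H$ is chordal or has at most five vertices, then the
maximum is linear in $d$ if and only if $H$ does not contain $K_4$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\bfx_1,\dots,\bfx_n$ be unit vectors in $\reals^d$, not necessarily
distinct. Their {\em graph} $\Gamma$ has vertex set $\{1,\dots,n\}$, and
distinct vertices $i,j$ are adjacent if $\langle\bfx_i,\bfx_j\rangle\ne0$.
Given a graph $H$, denote by $M(d,H)$ the largest $n$ for which $\Gamma$ can be
$H$-free, i.e., have no subgraph isomorphic to $H$. We call $H$ {\em linear} if
$M(d,H)=O(d)$. Subgraphs of linear graphs are linear. If $H$ is connected and
has $h$ vertices, then $h-1$ copies of an orthonormal basis show that
\begin{equation}\label{eq:trivial}
   M(d,H)\ge (h-1)d.
\end{equation}
This paper is concerned with deciding which graphs are linear.

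The problem goes back to Erd\H{o}s, who asked whether (\ref{eq:trivial}) is
tight for complete graphs. Rosenfeld \cite{ros91} proved that $M(d,K_3)=2d$;
see also Deaett \cite{dea11}. F\"uredi and Stanley \cite{fur92} found that
equality fails for $K_6$, and Alon and Szegedy \cite{alo99} showed that
sufficiently large complete graphs are not linear. Motivated by circuit
complexity, Pudl\'ak \cite{pud02} considered forbidden cycles and proved that
$C_5$ is linear. The problem for general $H$ was taken up by Balla, Letzter, and
Sudakov \cite{bal20}, who work with the inverse function
$\rho(n,H)=\min\{d: M(d,H)\ge n\}$, the least possible minimum semidefinite
rank of an $H$-free graph on $n$ vertices. They proved that (\ref{eq:trivial})
is tight for every connected graph that becomes a tree after one vertex is
deleted. More recently, Balla \cite{bal24} showed that $K_{t,t}$ is not linear
for large $t$. The smallest complete graph and the smallest complete bipartite
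graph left undecided by these works are $K_4$ and $K_{3,3}$.

We decide both cases, and the answers differ. The proof in \cite{bal20} bounds
the chromatic number of every neighborhood in $\Gamma$, which is not possible
for $K_{3,3}$-free graphs. We use instead the third moment of the Gram matrix,
as Rosenfeld did, and control it by a weighted count of 4-cycles with a chord.
This determines $M(d,K_{3,s})$ for every $s$ with an error less than $d$, and
gives a linear bound for a wider class of graphs
(Section \ref{sect:bipartite}). The same general estimate shows that all graphs
with no $K_4$ minor are linear (Section \ref{sect:sp}). In
Section \ref{sect:complete} we show by an explicit construction that $K_4$ is
not linear. Together these results settle the problem for chordal graphs, for
graphs on at most five vertices, and for minor-closed classes. We do not obtain
a description of all linear graphs.

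\section{A bound on the number of vectors}\label{sect:general}

The main statement of this section is Theorem \ref{thm:general}, which reduces
the problem to an inequality for weighted triangles. Let $G$ be the Gram matrix
of the vectors and let $U=G-I$. The matrix $U$ is symmetric, and
$U_{ij}\ne0$ exactly when $i$ and $j$ are adjacent in $\Gamma$. In this case we
write $i\sim j$. The set of neighbors of $i$ is denoted by $\Gamma(i)$. Sums
over $i\sim j$ or over $k\ne l$ are taken over ordered pairs. Put
$$
  r_i=\sum_j U_{ij}^2,\qquad R=\sum_i r_i^2,\qquad
  T_2=\tr U^2=\sum_i r_i,\qquad T_3=\tr U^3 .
$$

The matrix $G$ has at most $d$ nonzero eigenvalues, so
$(\tr G)^2\le d\tr G^2$ by the Cauchy--Schwarz inequality. This standard
estimate, which is also the starting point in \cite{bal20}, can be written as
\begin{equation}\label{eq:trace}
   \frac nd\le 1+\frac{T_2}n .
\end{equation}
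The next lemma says that if the numbers $r_i$ are large, then so is the total
weight of the triangles of $\Gamma$.

\begin{lemma}\label{lemma:third} We have $R\le T_2+T_3$.
\end{lemma}
\begin{proof} Fix $i$ and let $\boldsymbol y=\sum_j U_{ij}\bfx_j$. Since
$U_{ii}=0$, we have $\langle\bfx_i,\boldsymbol y\rangle=r_i$. Further,
$$
  \|\boldsymbol y\|^2=(UGU)_{ii}=r_i+(U^3)_{ii}.
$$
As $\bfx_i$ is a unit vector, $r_i^2\le r_i+(U^3)_{ii}$. It remains to sum
over $i$.
\end{proof}

\begin{theorem}\label{thm:general} Suppose that
\begin{equation}\label{eq:hyp}
   T_3^2\le K\,T_2R
\end{equation}
for some $K\ge0$. Then
$$
   n\le\Big(2+\frac{K+\sqrt{K^2+4K}}2\,\Big)d<(K+3)d .
$$
\end{theorem}
\begin{proof} If $T_2=0$, then $n\le d$. Otherwise let $\tau=T_3/T_2$. By
Lemma \ref{lemma:third}, $R/T_2\le1+\tau$. Since $T_2^2\le nR$, we obtain
$T_2/n\le 1+\tau$, and then (\ref{eq:trace}) gives $n\le(2+\tau)d$. On the
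other hand, (\ref{eq:hyp}) implies that
$$
   \tau^2\le KR/T_2\le K(1+\tau).
$$
Thus $\tau$ does not exceed the larger root of the polynomial $t^2-Kt-K$, and
this root is less than $K+1$.
\end{proof}

{\em Remark.} If $\Gamma$ has no triangles, then $T_3=0$. Taking $K=0$, we
recover Rosenfeld's bound $n\le 2d$.

\vspace*{.1in}
One way to verify (\ref{eq:hyp}) is the following. Since
$T_3=\sum_{i\sim j}U_{ij}(U^2)_{ij}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:D}
   T_3^2\le T_2D,\qquad\text{where }\;
   D=\sum_{i\sim j}\Big(\sum_k |U_{ik}U_{kj}|\Big)^2 .
\end{equation}
Expanding the square, we get a sum over closed walks $i,k,j,l$ in which $i$ is
adjacent to $j$. The walks with $k=l$ contribute at most
\begin{equation}\label{eq:diag}
   \sum_k\sum_{i,j}U_{ik}^2U_{kj}^2=R .
\end{equation}
The other walks will be estimated by grouping them according to the pair $k,l$.

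\begin{lemma}\label{lemma:chords} Suppose that for every $k\ne l$ we are given
a graph $\Gamma_{kl}$ on the set $\Gamma(k)\cap\Gamma(l)$ whose degrees are at
most $\Delta$. Let $E_{kl}$ be the set of ordered pairs of adjacent vertices of
$\Gamma_{kl}$. Then
$$
   \sum_{k\ne l}\;\sum_{(i,j)\in E_{kl}}|U_{ik}U_{kj}U_{il}U_{lj}|\le\Delta R .
$$
\end{lemma}
\begin{proof} Fix $k\ne l$ and put $\alpha_i=|U_{ik}U_{il}|$. The inner sum
equals
$$
  \sum_{(i,j)\in E_{kl}}\alpha_i\alpha_j
  \le\sum_{(i,j)\in E_{kl}}\frac{\alpha_i^2+\alpha_j^2}2
  \le\Delta\sum_i U_{ik}^2U_{il}^2 .
$$
Summing over $k$ and $l$, we obtain at most $\Delta\sum_i r_i^2$.
\end{proof}

\section{Complete bipartite graphs and wheels}\label{sect:bipartite}

The known linear bounds are contained in the following result.

\begin{theorem}\label{thm:BLS} {\rm (Balla--Letzter--Sudakov \cite{bal20})}
Let $H$ be a connected graph on $h$ vertices. If $H-v$ is a tree for some
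vertex $v$, then $M(d,H)=(h-1)d$.
\end{theorem}

In particular, $M(d,K_{2,s})=(s+1)d$. For $K_{3,s}$ with $s\ge3$ the theorem
does not apply. The method used in \cite{bal20} for complete graphs, combined
with the bound proved there on the Lov\'asz function of complements of
$K_{2,s}$-free graphs, yields $M(d,K_{3,s})=O_s(d^{5/4})$. We prove a linear
bound, and it holds even for the complete tripartite graph $K_{1,2,s}$, which
contains $K_{3,s}$.

\begin{theorem}\label{thm:K3s} For all $s\ge1$ and $d\ge1$,
$$
   (s+2)d\le M(d,K_{3,s})\le M(d,K_{1,2,s})<(s+3)d .
$$
\end{theorem}
\begin{proof} The lower bound is (\ref{eq:trivial}). Let $\Gamma$ be
$K_{1,2,s}$-free. For $k\ne l$ let $\Gamma_{kl}$ be the subgraph of $\Gamma$
induced on $\Gamma(k)\cap\Gamma(l)$. If a vertex $i$ had $s$ neighbors
$j_1,\dots,j_s$ in $\Gamma_{kl}$, then the sets $\{i\}$, $\{k,l\}$,
$\{j_1,\dots,j_s\}$ would be the parts of a copy of $K_{1,2,s}$. Hence
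Lemma \ref{lemma:chords} applies with $\Delta=s-1$, and it accounts for all the
nonzero terms of $D$ with $k\ne l$. Adding (\ref{eq:diag}), we get $D\le sR$.
By (\ref{eq:D}), condition (\ref{eq:hyp}) holds with $K=s$, and the claim
follows from Theorem \ref{thm:general}.
\end{proof}

In the notation of \cite{bal20}, this says that
$n/(s+3)<\rho(n,K_{3,s})\le\lceil n/(s+2)\rceil$. For $s=3$ the first
inequality of Theorem \ref{thm:general} gives
$$
   5d\le M(d,K_{3,3})\le M(d,K_{1,2,3})<5.8\,d .
$$

{\em Example.} Repeated bases are not the only $K_{1,2,3}$-free configurations
with $n=5d$. To each partition of $\{1,\dots,8\}$ into two 4-sets assign a unit
vector with coordinates $8^{-1/2}$ on one of the sets and $-8^{-1/2}$ on the
other. We obtain 35 vectors in a space of dimension 7. Two of them are
adjacent exactly when the partitions differ by an exchange of two elements. The
16 neighbors of a vector form a $4\times4$ array in which two entries are
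adjacent if and only if they share a row or a column. Any two entries of the
array have exactly two common neighbors in it, so the graph is
$K_{1,2,3}$-free.

\vspace*{.1in}
At the expense of the constant, Theorem \ref{thm:K3s} extends to a larger
class of graphs. We will need the theorem of Motzkin and Straus \cite{mot65}:
{\em if a graph has no clique with more than $\omega$ vertices, and the weights
$\beta_k$ of its vertices are nonnegative, then the sum of $\beta_k\beta_l$
over ordered pairs of adjacent vertices is at most
$(1-1/\omega)(\sum_k\beta_k)^2$.} The embedding through pairs with many common
neighbors used below is familiar from the work of F\"uredi \cite{fur91} and of
Alon, Krivelevich, and Sudakov \cite{alo03} on Tur\'an numbers.

\begin{theorem}\label{thm:apex} Suppose that for some vertex $v$ the graph
$H-v$ is bipartite with parts $A$ and $B$ of sizes $a\ge2$ and $b\ge1$. If at
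most one vertex of $B$ has more than two neighbors in $A$, then
$$
   M(d,H)<\big(4^{a-1}(a+b)+3\big)d .
$$
\end{theorem}
\begin{proof} Let $\Gamma$ be $H$-free. Call a pair of distinct vertices
$k,l\in\Gamma(i)$ {\em rich at} $i$ if
$|\Gamma(i)\cap\Gamma(k)\cap\Gamma(l)|\ge a+b$. Fix an edge $ij$ and let
$Z=\Gamma(i)\cap\Gamma(j)$.

We claim that $Z$ does not contain $a$ vertices all of whose pairs are rich at
$i$. Otherwise map $A$ onto these vertices, map $v$ to $i$, and map to $j$ a
vertex of $B$ with the largest number of neighbors in $A$. Now take the other
vertices of $B$ one at a time. The images of the neighbors in $A$ of such a
vertex are contained in a pair that is rich at $i$. This pair has at least
$a+b$ common neighbors in $\Gamma(i)$, and fewer than $a+b$ vertices of
$\Gamma(i)$ have been used, so the map can be extended. We end up with a copy
of $H$, which proves the claim. By symmetry, it also holds for $j$.

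Consider the graph on $Z$ formed by the pairs that are rich at $i$ or at $j$.
The Ramsey number of $K_a$ is at most $\binom{2a-2}{a-1}\le4^{a-1}$, so this
graph has no clique with more than $\omega=4^{a-1}$ vertices. Put
$\beta_k=|U_{ik}U_{kj}|$. The Motzkin--Straus theorem gives
\begin{equation}\label{eq:MS}
  \Big(\sum_{k\in Z}\beta_k\Big)^2\le
  \omega\Big(\sum_{k\in Z}\beta_k^2+{\sum_{k\ne l}}'\beta_k\beta_l\Big),
\end{equation}
where the last sum is over the pairs in $Z$ that are rich at neither $i$ nor
$j$.

Let us sum (\ref{eq:MS}) over $i\sim j$. The left-hand side becomes $D$. By
(\ref{eq:diag}), the terms $\beta_k^2$ add up to at most $R$. For $k\ne l$
let $\Gamma_{kl}$ consist of the edges $ij$ of $\Gamma$ inside
$\Gamma(k)\cap\Gamma(l)$ such that the pair $k,l$ is rich at neither end. The
degrees of this graph are at most $a+b-1$. By Lemma \ref{lemma:chords}, the
remaining terms add up to at most $(a+b-1)R$. Therefore $D\le\omega(a+b)R$, and
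we conclude by (\ref{eq:D}) and Theorem \ref{thm:general}.
\end{proof}

\begin{corollary} The wheels with an even number of spokes and the graph of the
three-dimensional cube are linear.
\end{corollary}
\begin{proof} For a wheel, let $v$ be the hub. For the cube, let $v$ be any
vertex and let $A$ be the set of the three vertices at distance 2 from it. Then
$B$ consists of the three neighbors of $v$, each with two neighbors in $A$, and
of the vertex opposite to $v$.
\end{proof}

\section{Series-parallel graphs}\label{sect:sp}

A {\em 2-tree} is a graph obtained from a single edge by repeatedly adding a
new vertex adjacent to both ends of an existing edge. It is well known that a
graph with at least three vertices has no $K_4$ minor if and only if it is a
spanning subgraph of a 2-tree; see \cite{wal83} or \cite[Section 7.3]{die17}.
Such graphs are called series-parallel. They can contain any number of disjoint
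triangles, so in general they are not covered by Theorem \ref{thm:BLS} or
Theorem \ref{thm:apex}.

\begin{theorem}\label{thm:sp} Let $H$ be a graph on $h\ge3$ vertices with no
$K_4$ minor. Then
$$
   M(d,H)<(9h-24)d .
$$
\end{theorem}
\begin{proof} We may assume that $H$ is a 2-tree. Let $\Gamma$ be $H$-free.
Suppose that there is a nonempty set $E$ of edges of $\Gamma$ in which every
edge lies in at least $h-2$ triangles formed by edges of $E$. Then $H$ can be
embedded in $E$ vertex by vertex. Indeed, when a new vertex is to be attached
to an edge, at most $h-3$ vertices other than the ends of this edge have been
used. Hence no such set $E$ exists.

We can therefore delete the edges of $\Gamma$ one by one so that each edge $ij$
lies in at most $h-3$ triangles at the moment of its deletion. Let $Z_{ij}$ be
the set of the third vertices of these triangles. Every triangle of $\Gamma$ is
recorded exactly once, when the first of its edges is deleted. Thus
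$$
   T_3=6\sum_{\{i,j\}}\;\sum_{k\in Z_{ij}}U_{ij}\cdot U_{ik}U_{kj},
$$
where the outer sum is over the unordered edges. By the Cauchy--Schwarz
inequality and (\ref{eq:diag}),
\begin{align*}
   T_3^2&\le 36\Big(\sum_{\{i,j\}}|Z_{ij}|\,U_{ij}^2\Big)
            \Big(\sum_{\{i,j\}}\sum_{k}U_{ik}^2U_{kj}^2\Big)\\
        &\le 36\cdot\frac{(h-3)T_2}2\cdot\frac R2 .
\end{align*}
Now apply Theorem \ref{thm:general} with $K=9(h-3)$.
\end{proof}

By (\ref{eq:trivial}), for connected $H$ this bound is tight up to a factor of
9, uniformly in $h$ and $d$.

\section{Complete graphs}\label{sect:complete}

Let us show that Theorem \ref{thm:sp} does not extend to $K_4$ itself. The
following upper bound is known.

\begin{theorem} {\rm (Balla--Letzter--Sudakov \cite{bal20})}
$M(d,K_4)=O(d^{4/3})$.
\end{theorem}

The lower bound of Alon and Szegedy \cite{alo99} is probabilistic and is stated
for large complete graphs. Our construction is algebraic. Its final step, in
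which a system of linear equations in characteristic 2 is summed to give a
contradiction, is of the same kind as the parity proofs of the Kochen--Specker
theorem described by Mermin \cite{mer93}.

\begin{theorem}\label{thm:K4} Let $q\ge4$ be a power of\/ $2$. There are $q$
orthonormal bases of\/ $\reals^{q^6}$ that span $q^7$ distinct lines and
contain no four pairwise non-orthogonal vectors. Consequently, for every $d$,
$$
   M(d,K_4)\ge \tfrac14\,d^{7/6}.
$$
\end{theorem}

We first describe the vectors. Let $\ff$ be the field of order $q$ and let
$\psi(t)=(-1)^{\Tr t}$, where $\Tr$ is the trace from $\ff$ to $\ff_2$. Every
element of $\ff$ has a unique square root, and taking square roots is additive.
Moreover, $\psi(t^2)=\psi(t)$, and $\sum_t\psi(\gamma t)=0$ for $\gamma\ne0$.
We use the usual dot product and cross product on $\ff^3$. Denote by $[z]$ the
matrix of the map $u\mapsto z\times u$. In characteristic 2 this matrix is
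symmetric with zero diagonal, and
\begin{equation}\label{eq:cross}
   [w\times v]=wv^T+vw^T .
\end{equation}
Let $\Omega=\ff^3\times\ff^3$. For $(w,z)\in\Omega$ put
$$
   S(w,z)=ww^T+[z].
$$
This is a bijection from $\Omega$ to the space of symmetric $3\times3$ matrices
over $\ff$, because the diagonal determines $w$, and then the other entries
determine $z$.

For $a\in\ff$ let $p_a=(1,a,a^2)^T$. Any three of these vectors are linearly
independent. For $\zeta\in\ff^3$ define the {\em cell}
$$
   C(a,\zeta)=\{(w,z)\in\Omega:\;S(w,z)p_a=\zeta\}.
$$
The linear map $S\mapsto Sp_a$ from symmetric matrices to $\ff^3$ is onto.
Hence for a fixed $a$ the cells partition $\Omega$ into $q^3$ sets of size
$q^3$. On $C(a,\zeta)$ we have $(w\cdot p_a)^2=p_a\cdot\zeta$. Therefore,
putting $\xi=\sqrt{p_a\cdot\zeta}$, we can also define the cell by the
equations
$$
   w\cdot p_a=\xi,\qquad \xi w+z\times p_a=\zeta .
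$$
Thus every cell is an affine subspace of $\Omega=\ff^6$ of dimension 3.

For each cell $C=C(a,\zeta)$ choose $q^3$ linear forms $\ell$ on $\Omega$ whose
restrictions to the linear subspace parallel to $C$ are distinct. To each of
them assign the function $f\in\reals^\Omega$ that vanishes outside $C$ and is
given on $C$ by
\begin{equation}\label{eq:f}
   f(w,z)=q^{-3/2}\,\psi\big(\ell(w,z)+a^3w_2w_3\big).
\end{equation}
The difference of two of the chosen forms is nonconstant on $C$, so these
functions are orthonormal. Taking all the cells with a given $a$, we obtain an
orthonormal basis $\cB_a$ of $\reals^\Omega$.

\begin{lemma}\label{lemma:cells}
{\rm (a)} Let $a\ne b$ and let $v$ be a nonzero multiple of $p_a\times p_b$. If
the cells $C(a,\zeta)$ and $C(b,\eta)$ contain a point $(w,z)$, then their
intersection is
\begin{equation}\label{eq:line}
   \{(w+tv,\;z+t\,w\times v):\;t\in\ff\}.
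\end{equation}

{\rm (b)} Let $a,b,c,e\in\ff$ be distinct. If the four cells $C(g,\zeta_g)$,
$g\in\{a,b,c,e\}$, intersect pairwise, then they have a common point.
\end{lemma}
\begin{proof} Part (a). If a symmetric matrix annihilates $p_a$ and $p_b$, then
its rows are multiples of $v^T$. Hence such matrices are exactly the matrices
$t^2vv^T$, $t\in\ff$. By (\ref{eq:cross}),
$$
   S(w+tv,\;z+t\,w\times v)=S(w,z)+t^2vv^T ,
$$
and the claim follows.

Part (b). If a symmetric matrix sends $p_g$ to $\zeta_g$ and $p_{g'}$ to
$\zeta_{g'}$, then $p_{g'}\cdot\zeta_g=p_g\cdot\zeta_{g'}$. Thus this equality
holds for all $g,g'\in\{a,b,c,e\}$. Define a matrix $S$ by $Sp_g=\zeta_g$ for
$g=a,b,c$. It is symmetric, since the bilinear form it defines is symmetric on
the basis $p_a,p_b,p_c$. For $g=a,b,c$ we have
$$
   p_g\cdot Sp_e=p_e\cdot\zeta_g=p_g\cdot\zeta_e .
$$
Hence $Sp_e=\zeta_e$, and the point that corresponds to $S$ lies in all four
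cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K4}]
By Lemma \ref{lemma:cells}(a), vectors from different bases $\cB_a$ have
different supports, so the $q^7$ vectors span distinct lines. Suppose that four
of them are pairwise non-orthogonal. They belong to different bases. Denote
them by $f_a\in\cB_a$, $a\in X$, where $X\subset\ff$ and $|X|=4$, and let
$\ell_a$ be the corresponding linear forms. The supports of these vectors
intersect pairwise, so by Lemma \ref{lemma:cells}(b) they have a common point
$(w,z)$. Put
$$
   Q(v)=v_2v_3,\qquad L_a(v)=\ell_a(v,\,w\times v)+a^3(w_2v_3+w_3v_2).
$$
Note that $L_a$ is a linear function of $v$.

Let $a,b\in X$ be distinct and let $v$ be a nonzero multiple of
$p_a\times p_b$. By (\ref{eq:f}), the value of $f_a$ at the point of
(\ref{eq:line}) with parameter $t$ is
$$
  f_a(w,z)\,\psi\big(tL_a(v)+t^2a^3Q(v)\big)
  =f_a(w,z)\,\psi\Big(t\big(L_a(v)+\sqrt{a^3Q(v)}\,\big)\Big),
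$$
and similarly for $f_b$. The inner product of $f_a$ and $f_b$ is the sum of the
products of these values over $t$. Since it is not zero,
\begin{equation}\label{eq:edge}
   L_a(v)+L_b(v)=\sqrt{(a^3+b^3)Q(v)} .
\end{equation}

We will choose the vectors $v$ so that the left-hand sides of these six
equations cancel. Let $\lambda_a=\prod_{b\in X\setminus\{a\}}(a+b)^{-1}$. By
the Lagrange interpolation formula,
\begin{equation}\label{eq:lagrange}
   \sum_{a\in X}\lambda_ap_a=0,\qquad \sum_{a\in X}\lambda_aa^3=1 .
\end{equation}
Put $v_{ab}=v_{ba}=\lambda_a\lambda_b\,p_a\times p_b$. The first equality in
(\ref{eq:lagrange}) implies that $\sum_{b\ne a}v_{ab}=0$ for every $a\in X$.
Now take $v=v_{ab}$ in (\ref{eq:edge}) and sum over the six pairs. On the left
we get $\sum_aL_a\big(\sum_{b\ne a}v_{ab}\big)=0$. After squaring, this gives
\begin{equation}\label{eq:zero}
   \sum_{a\in X}a^3\sum_{b\ne a}Q(v_{ab})=0 .
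\end{equation}

Let us compute this sum directly. Fix $a$ and write $X=\{a,b,c,e\}$. Since
$v_{ae}=v_{ab}+v_{ac}$, the inner sum equals
$$
   Q(v_{ab})+Q(v_{ac})+Q(v_{ab}+v_{ac}),
$$
which is the first coordinate of $v_{ab}\times v_{ac}$. Let $\delta\ne0$ be the
product of the six pairwise sums of elements of $X$. Then
$\lambda_a\lambda_b\lambda_c\lambda_e=\delta^{-2}$ and
$$
   \det(p_a,p_b,p_c)=(a+b)(a+c)(b+c)=\delta\lambda_e .
$$
Therefore
$$
   v_{ab}\times v_{ac}=\lambda_a^2\lambda_b\lambda_c\det(p_a,p_b,p_c)\,p_a
   =\delta^{-1}\lambda_a\,p_a ,
$$
and the inner sum equals $\delta^{-1}\lambda_a$. By (\ref{eq:lagrange}), the
left-hand side of (\ref{eq:zero}) equals $\delta^{-1}$. This contradiction
proves the first claim.

If $d<4^6$, the second claim follows from $M(d,K_4)\ge d$. Otherwise let $q$ be
the largest power of 2 such that $q^6\le d$, so that $q>d^{1/6}/2$. Place
$\lfloor d/q^6\rfloor\ge d/(2q^6)$ copies of the configuration in mutually
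orthogonal subspaces of $\reals^d$. We obtain at least $qd/2\ge d^{7/6}/4$
vectors whose graph is $K_4$-free.
\end{proof}

We can now collect the cases in which the problem is solved completely.

\begin{corollary}\label{cor:dichotomy}
{\rm (a)} Suppose that $H$ is chordal or has at most five vertices. Then $H$ is
linear if and only if it does not contain $K_4$.

{\rm (b)} A class of graphs closed under taking minors consists of linear
graphs if and only if $K_4$ does not belong to it.
\end{corollary}
\begin{proof} By Theorem \ref{thm:K4}, a graph that contains $K_4$ is not
linear. By Theorem \ref{thm:sp}, a graph with no $K_4$ minor is linear (graphs
with fewer than three vertices are subgraphs of $K_3$). This proves part (b).

Let $H$ be $K_4$-free. If $H$ is chordal, then its tree-width is one less than
its clique number \cite[Chapter 12]{die17}. It is therefore at most 2, and $H$
has no $K_4$ minor. If $H$ has at most four vertices, it has no $K_4$ minor
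either. Finally, if $H$ has five vertices, then no single vertex meets all the
edges of its complement, so the complement contains a triangle or two disjoint
edges. In the first case $H$ is a subgraph of the 2-tree $K_{1,1,3}$. In the
second case it is a subgraph of $K_{1,2,2}$, which is linear by
Theorem \ref{thm:K3s}.
\end{proof}

Several small graphs remain outside the reach of these methods. We do not know
whether the octahedron $K_{2,2,2}$, the wheel with five spokes, or $K_{4,4}$ is
linear. It also remains to decide whether $M(d,K_{3,s})=(s+2)d$ for all $s$,
and to find the order of growth of $M(d,K_4)$, which lies between $d^{7/6}$ and
$d^{4/3}$.

\end{document}
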